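\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cz}{\mathcal{Z}}

\begin{document}

\title{\bf Convergence to eternal solutions for a singular diffusion equation with critical gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large time behavior of nonnegative solutions to
$$
\partial_t u-\Delta_p u+|\nabla u|^{p/2}=0 \quad\hbox{in}\ (0,\infty)\times\real^N
$$
is studied. For $2N/(N+1)<p<2$, Iagar and Lauren\c cot found eternal self-similar solutions decaying as $e^{-\mu\beta t}$, where $\mu=p/(2-p)$ and $\beta$ ranges in a bounded interval $(0,\beta_*]$. The value $\beta_*$ is shown to govern all solutions: for every nonzero, bounded, and Lipschitz continuous initial condition, either $e^{\mu\beta_*t}\|u(t)\|_\infty\to\infty$, or $u$ is asymptotic to a time shift of the fastest eternal solution. No symmetry or decay is assumed. If $u(0,x)=O(|x|^{-\mu})$, then the relative error decays exponentially. The two alternatives are separated by the tail $(K_*\log|x|)^{\mu+1}|x|^{-\mu}$, with a sharp constant $K_*$, and an integral test decides between them at this threshold. Finally, eternal solutions exist for every $\beta>0$ when $1<p\le 2N/(N+1)$ and, for all $p\in(1,2)$, each eternal solution with a logarithmic tail attracts the solutions having the same tail.
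\end{abstract}

\section{Introduction}\label{seint}

Self-similar solutions are the natural candidates for describing how the solutions to a diffusion equation in $\real^N$ decay to zero, and scaling arguments often single out their decay rate. This breaks down at a critical exponent separating algebraic decay from finite time extinction. The self-similar solutions are then of exponential type, their decay rate is a free parameter, and one has to find out which of them, if any, is selected by a given initial condition.

Such a transition occurs for $\partial_tu-\Delta_pu+|\nabla u|^q=0$ when $p_c:=2N/(N+1)<p<2$. Solutions with rapidly decaying initial data decay algebraically if $q>p/2$ and vanish in finite time if $q<p/2$ \cite{IL12}. Convergence to self-similarity is known for $p/2<q<p-N/(N+1)$ \cite{IL14} and, for radially nonincreasing data, for $q=p-1$ \cite{IL17}; see the introduction of \cite{IL24} for a recent account. We deal here with the critical case
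\begin{equation}\label{eq1}
\partial_tu-\Delta_pu+|\nabla u|^{p/2}=0\quad\mbox{in }(0,\infty)\times\real^N,\qquad u(0)=u_0,
\end{equation}
where $N\ge1$, $1<p<2$, and
\begin{equation}\label{data}
u_0\in W^{1,\infty}(\real^N),\qquad u_0\ge0,\qquad u_0\not\equiv0 .
\end{equation}
Throughout the paper we set
$$
q:=\frac p2,\quad \mu:=\frac{p}{2-p},\quad m:=\mu+1,\quad \nu:=\mu-N,\quad \kappa:=\frac{\mu^q}{m},\quad z_*:=\nu\mu^{q-1},
$$
so that $mq=\mu$ and $m(p-1)=\mu-1$, while $\nu>0$ if and only if $p>p_c$.

For $\beta>0$, the function $U_\beta(t,x):=e^{-\mu\beta t}f_\beta(|x|e^{-\beta t})$ solves the equation in \eqref{eq1} for all $t\in\real$ provided that $f=f_\beta$ solves
\begin{equation}\label{ODE}
\begin{split}
&(|f'|^{p-2}f')'+\frac{N-1}{r}|f'|^{p-2}f'+\beta(\mu f+rf')-|f'|^q=0,\\
&f(0)=1,\quad f'(0)=0.
\end{split}
\end{equation}
For $p>p_c$, Iagar and Lauren\c cot \cite[Theorem~1.1]{IL13} proved that there is $\beta_*\in(0,\infty)$ such that $f_\beta$ is positive on $[0,\infty)$ for $\beta\le\beta_*$ and, as $r\to\infty$,
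\begin{equation}\label{ILtail}
r^\mu f_{\beta_*}(r)\to w^*:=z_*^m,\qquad r^\mu f_\beta(r)\sim\Big(\frac\kappa\beta\log r\Big)^m\quad\mbox{if }\beta<\beta_*.
\end{equation}
They also showed that $f_\beta$ changes sign for $\beta>\beta_*$. As for general solutions, the best information we are aware of is that, for rapidly decaying data, $\|u(t)\|_\infty$ lies between two exponentials with unspecified rates depending on $u_0$ \cite[Theorem~1.2 and Proposition~5.2]{IL12}. As pointed out in \cite{IL13}, this leaves open which decay rates are admissible for \eqref{eq1}.

Our main result answers this question and identifies the large time behavior. The tail of $u_0$ is measured by comparing
$$
z_0(x):=\big(|x|^\mu u_0(x)\big)^{1/m}\quad\mbox{with}\quad K_*\log|x|,\qquad K_*:=\kappa/\beta_* .
$$
In the three theorems below, $u_0$ satisfies \eqref{data} and $u$ is the viscosity solution to \eqref{eq1}.

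\begin{theorem}\label{th1}
Let $p_c<p<2$. The limit
$$
\Lambda:=\lim_{t\to\infty}e^{\mu\beta_*t}\|u(t)\|_\infty
$$
exists in $(0,\infty]$. If $\Lambda<\infty$ and $\sigma:=(\log\Lambda)/(\mu\beta_*)$, then
\begin{equation}\label{conv}
\lim_{t\to\infty}e^{\mu\beta_*t}\|u(t)-U_{\beta_*}(t-\sigma)\|_\infty=0.
\end{equation}
In addition:
\begin{itemize}
\item[(i)] If $\limsup_{|x|\to\infty}z_0(x)/\log|x|<K_*$, then $\Lambda<\infty$ and the convergence in \eqref{conv} is exponentially fast.
\item[(ii)] If $z_0$ is bounded, then, for some $\gamma>0$ depending only on $N$ and $p$,
$$
\left\|\frac{u(t)}{U_{\beta_*}(t-\sigma)}-1\right\|_\infty=O(e^{-\gamma t})\quad\mbox{as }t\to\infty.
$$
\end{itemize}
\end{theorem}

The constant $K_*$ is optimal, and the next result describes the transition. The concave quadratic polynomial
\begin{equation}\label{Pi}
\Pi(y):=\nu^{-2}(\mu-y)\big((p-1)y+(1-q)\nu\big)-\beta_*y
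\end{equation}
satisfies $\Pi(0)>0$. It thus has one negative root and one positive root, and we denote the latter by $\lambda$.

\begin{theorem}\label{th2}
Let $p_c<p<2$ and let $\varphi\in C^1([1,\infty))$ satisfy $0\le\varphi'(s)\le k/s$ for some $k\ge0$. Set
$$
\cz(s):=K_*\big(s-\log s-\varphi(s)\big)-z_*\log s,\qquad I(t):=1+\int_1^te^{-\lambda\varphi(s)}\,ds .
$$
\begin{itemize}
\item[(i)] If $z_0(x)-\cz(\log|x|)$ is bounded from above for large $|x|$, then there is $C>0$ such that $\|u(t)\|_\infty\le CI(t)^{\mu/\lambda}e^{-\mu\beta_*t}$ for $t\ge1$.
\item[(ii)] If $z_0(x)-\cz(\log|x|)$ is bounded from below for large $|x|$, then there is $c>0$ such that $\|u(t)\|_\infty\ge cI(t)^{\mu/\lambda}e^{-\mu\beta_*t}$ for $t\ge1$.
\end{itemize}
In particular, if $z_0(x)=\cz(\log|x|)+O(1)$, then $\Lambda<\infty$ if and only if $\int_1^\infty e^{-\lambda\varphi(s)}\,ds<\infty$.
\end{theorem}

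For instance, when $\varphi(s)=k\log s$, the convergence \eqref{conv} holds exactly for $k\lambda>1$. The decay $e^{-\mu\beta_*t}$ is multiplied by $(\log t)^{\mu/\lambda}$ if $k\lambda=1$, and by $t^{\mu(1-k\lambda)/\lambda}$ if $k\lambda<1$.

The last result deals with the other eternal solutions. It extends their existence to the whole range $1<p<2$, sharpens \eqref{ILtail}, and shows that they are attracting as well.

\begin{theorem}\label{th3}
Let $1<p<2$, and set $\beta_*:=\infty$ if $p\le p_c$.
\begin{itemize}
\item[(i)] Let $\beta\in(0,\beta_*)$ and $K:=\kappa/\beta$. Then $f_\beta$ is positive on $[0,\infty)$ and there is $\ell_\beta\in\real$ such that, as $r\to\infty$,
$$
\big(r^\mu f_\beta(r)\big)^{1/m}=K\log r-(K+z_*)\log\log r+\ell_\beta+o(1).
$$
\item[(ii)] If $z_0(x)\sim K\log|x|$ as $|x|\to\infty$ for some $K>0$, then
$$
\lim_{t\to\infty}t^{-1}\log\|u(t)\|_\infty=-\mu\min\{\kappa/K,\beta_*\}.
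$$
\item[(iii)] If $\beta\in(0,\beta_*)$, $K=\kappa/\beta$, and $z_0(x)=K\log|x|-(K+z_*)\log\log|x|+\ell+o(1)$ as $|x|\to\infty$, then $u(t)/U_\beta(t-\sigma)\to1$ uniformly in $\real^N$ as $t\to\infty$, with $\sigma:=(\ell-\ell_\beta)/\kappa$.
\end{itemize}
\end{theorem}

Thus, for $p>p_c$, the exponential decay rates of solutions to \eqref{eq1} fill exactly the interval $(0,\mu\beta_*]$. The restriction $p>p_c$ in Theorem~\ref{th1} cannot be removed, since a bounded $z_0$ leads to finite time extinction for $p\le p_c$, see the end of Section~\ref{sebp}. A byproduct of the proof is a Liouville theorem for eternal solutions which are not assumed to be radial or self-similar (Corollary~\ref{cor.L}). Two points are not settled here. We do not identify the best value of $\gamma$, and we do not decide which alternative of Theorem~\ref{th1} holds for tails oscillating across the threshold.

In the variables $s=\log|x|$ and $w=|x|^\mu u$, the solution $U_\beta$ is a traveling wave with speed $\beta$. Such a correspondence is familiar for fast diffusion equations, see \cite{IS21} for an example, and it allows us to borrow ideas from the theory of fronts. The barriers of Lemma~\ref{lem.FM} are in the spirit of Fife and McLeod \cite{FM77}, and the iteration in Proposition~\ref{prop.exp} follows the squeezing technique of Chen \cite{Ch97}. The wave $U_{\beta_*}$ plays the role of a pushed front \cite{Ro81}, and we refer to \cite{BBD18,Br83} for the influence of the tail on the position of reaction-diffusion fronts. For the $p$-Laplacian equation without absorption, convergence in relative error is studied in \cite{BSS22}. The main obstacle in our setting is that the equation is singular at the maximum of $U_{\beta_*}$, so that the classical Harnack inequality does not apply to $u-U_{\beta_*}$. We observe that, when $q=p/2$, the arguments of Nash \cite{Na58} and Moser \cite{Mo64} still work if the cut-off functions are constant near that point.

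\medskip

The proofs are organized as follows. Section~\ref{sebp} gathers comparison results. Section~\ref{sepr} deals with the profiles and contains the proof of Theorem~\ref{th3}~(i). In Section~\ref{seco} we trap $u$ between time shifts of $U_{\beta_*}$, show that any gap between $u$ and these bounds improves them, and deduce Theorem~\ref{th1}. Theorem~\ref{th2} is proved in Section~\ref{seth}, where we first locate the place at which $w$ rises above $w^*$ and then build barriers behind it. The proof of Theorem~\ref{th3} is completed in Section~\ref{sesl}.

\section{Basic properties of the solutions}\label{sebp}

The letters $c$ and $C$ denote positive constants which may change from line to line. Set $\cl v:=\partial_tv-\Delta_pv+|\nabla v|^q$. A continuous function $v$ with locally bounded gradient is called a subsolution (supersolution, weak solution) in an open set if the distribution $\cl v$ is a locally bounded function which is nonpositive (nonnegative, zero). These notions are invariant under translations in $t$ and $x$, under the addition of constants, and under the scaling $v\mapsto\rho^\mu v(t,\rho x)$. For all the barriers used below, $|\nabla v|^{p-2}\nabla v$ is locally Lipschitz continuous in $x$, so that $\cl v$ may be computed pointwise.

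Given $v_1$ and $v_2$, put $\omega:=(|\nabla v_1|+|\nabla v_2|)^{p-2}$, with $\omega:=1$ where both gradients vanish, and
$$
z:=v_1-v_2,\quad F:=|\nabla v_1|^{p-2}\nabla v_1-|\nabla v_2|^{p-2}\nabla v_2,\quad E:=|\nabla v_1|^q-|\nabla v_2|^q .
$$
Then $\cl v_1-\cl v_2=\partial_tz-\operatorname{div}F+E$ and, with constants depending only on $p$,
\begin{equation}\label{struct}
F\cdot\nabla z\ge c\,\omega|\nabla z|^2,\qquad |F|\le C\omega|\nabla z|,\qquad |E|\le C\omega^{1/2}|\nabla z| .
\end{equation}
The first two inequalities are classical. The third one follows from $a^q-b^q\le a^{q-1}(a-b)$ for $a>b\ge0$ and from $q-1=(p-2)/2$.

\begin{lemma}\label{lem.comp}
Let $D\subset(t_1,t_2)\times\real^N$ be open and let $v_1,v_2\in C(\overline D)$ be a subsolution and a supersolution in $D$, respectively. Assume that $v_1\le v_2$ on $\partial D\cap\{t<t_2\}$ and that $(v_1-v_2)_+\to0$ as $|x|\to\infty$, uniformly in $t$. Then $v_1\le v_2$ in $D$.
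\end{lemma}

\begin{proof}
For $\e>0$ and $t_3<t_2$, the part of the support of $y:=(v_1-v_2-\e)_+$ lying in $\{t\le t_3\}$ is a compact subset of $D$. We may thus use $y$ as a test function, and \eqref{struct} gives
$$
\frac12\frac{d}{dt}\int y^2\le-c\int\omega|\nabla y|^2+C\int\omega^{1/2}|\nabla y|\,y\le C\int y^2 .
$$
Hence $y=0$ by Gronwall's lemma.
\end{proof}

We next recall what is needed from \cite{IL12}. If $u_0$ satisfies \eqref{data} and is integrable, then \eqref{eq1} has a unique viscosity solution $u\in C([0,\infty)\times\real^N)$, which is also a weak solution \cite[Theorem~6.2]{IL12}. It satisfies $0\le u\le\|u_0\|_\infty$ and $|\nabla u|\le\|\nabla u_0\|_\infty$. When $p>p_c$, it is positive for $t>0$ \cite[Proposition~1.8]{IL12} and, by \cite[Theorem~1.3~(ii)]{IL12}, there is $C_0$ depending only on $N$ and $p$ such that
\begin{equation}\label{grad}
|\nabla u^{-1/\mu}(t,x)|\le C_0\quad\mbox{for }t\ge1,\ x\in\real^N .
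\end{equation}
This estimate is invariant under the scaling. Also, testing the equation with a mollifier of radius $|t-t'|^{1/2}$ shows that any weak solution with $|\nabla u|\le L$ satisfies
\begin{equation}\label{time}
|u(t,x)-u(t',x)|\le C(L)|t-t'|^{1/2},\qquad |t-t'|\le1 .
\end{equation}

The integrability of $u_0$ is not needed for these properties. Indeed, the solutions $u_n$ with data $\min\{u_0,(n-|x|)_+\}$ increase with $n$ and have uniformly bounded gradients. By \eqref{time} they converge locally uniformly, and the limit $u$ is the viscosity solution with data $u_0$ by the comparison and stability results \cite[Theorems~3.9 and~6.1]{OS97}. Testing the equation for $u_n-u_{n'}$ with $\eta^2(u_n-u_{n'})$, where $\eta$ is a cut-off function, we see from \eqref{struct} that $(\nabla u_n)$ converges in $L^2_{loc}$. Thus $u$ is a weak solution with bounded gradient, and it inherits positivity and \eqref{grad} when $p>p_c$.

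From now on, a \emph{solution} is a bounded and nonnegative weak solution which is continuous on $[0,\infty)\times\real^N$. The first part of the next lemma provides the condition at infinity in Lemma~\ref{lem.comp} and will be used without further mention. The second part shows that zeros of $u_0$ are harmless.

\begin{lemma}\label{lem.hole}
Let $u$ be a solution.

\noindent (a) If $u(0,x)\to0$ as $|x|\to\infty$, then $u(t,x)\to0$ as $|x|\to\infty$, uniformly for bounded $t$.

\noindent (b) If $u(0)>0$ on $\partial B_R$, there are $t_1>0$ and $\eta>0$ with the following property. Let $v\in C([0,\infty)\times\real^N)$ be a subsolution such that $v\le\eta$, $v(0)\le u(0)$ outside $B_R$, and $v_+\to0$ as $|x|\to\infty$ uniformly for bounded $t$. Then $v(t,x)\le u(t,x)$ whenever $t\ge t_1$ or $|x|\ge R$.
\end{lemma}

\begin{proof}
(a) Let $p':=p/(p-1)$, $\rho>0$, and $\delta:=\rho^{-p'}\sup u$. The function
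$$
\sup_{B_\rho(x_0)}u(0)+\delta|x-x_0|^{p'}+N(p'\delta)^{p-1}t
$$
is a supersolution, and it dominates $u$ in $B_\rho(x_0)$ by Lemma~\ref{lem.comp}. Hence $u(t,x_0)\le\sup_{B_\rho(x_0)}u(0)+C\rho^{-p}t$, and we take $\rho=|x_0|/2$.

(b) Fix $x_0\in\partial B_R$. There are $t_1>0$ and $\rho\in(0,R)$ such that $u>0$ on $[0,t_1]\times(\partial B_R\cup\overline{B_\rho(x_0)})$. Let $\phi(x):=|x-x_0|^{-n}-(3R)^{-n}$, where $n>0$ and $(n+1)(p-1)>N-1$. Then $\Delta_p\phi\ge c$ for $\rho\le|x-x_0|\le3R$. With $a(t):=(\e t)^{1/(2-p)}$ and $\e$ small, we have in this annulus
$$
\cl(a\phi)=a^{p-1}\Big[\frac{\e\phi}{2-p}-\Delta_p\phi+a^{1-q}|\nabla\phi|^q\Big]\le0,\qquad 0<t\le t_1,
$$
and $a\phi\le u$ on the parabolic boundary. Thus $u(t_1)>0$ on $\overline{B_R}$. Let $\eta$ be the minimum of $u$ over $([0,t_1]\times\partial B_R)\cup(\{t_1\}\times\overline{B_R})$. It remains to apply Lemma~\ref{lem.comp}, first outside $B_R$ for $t\le t_1$ and then in $\real^N$ for $t\ge t_1$.
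\end{proof}

We always write $s:=\log|x|$. If $v=|x|^{-\mu}w(t,s)$ and $G:=\mu w-\partial_sw=-|x|^m\partial_rv$ is positive, then
\begin{equation}\label{P}
|x|^\mu\cl v=\cp w:=\partial_tw+\partial_s(G^{p-1})-\nu G^{p-1}+G^q .
\end{equation}
In particular, $A(t)^m|x|^{-\mu}$ is a weak solution away from $x=0$ if $A>0$ and
\begin{equation}\label{A}
A'=-\kappa(1-z_*/A).
\end{equation}

\begin{lemma}\label{lem.A}
Let $p>p_c$ and $\delta>0$. There is $C_\delta$ with the following property. If a solution $u$ satisfies $u(0,x)\to0$ as $|x|\to\infty$ and $u(0,x)\le A_0^m|x|^{-\mu}+d$ for some $A_0\ge1$ and $d\ge0$, then
$$
u(t,x)\le(w^*+\delta)|x|^{-\mu}+d\quad\mbox{whenever}\quad\kappa t\ge A_0+z_*\log A_0+C_\delta .
$$
\end{lemma}

\begin{proof}
Let $A$ solve \eqref{A} with $A(0)=A_0$. Lemma~\ref{lem.comp}, applied outside a small ball, gives $u\le A^m|x|^{-\mu}+d$. If $A_0^m\le w^*+\delta$, then $A^m\le w^*+\delta$ for all times. Otherwise $A$ decreases to $z_*$ and $A+z_*\log(A-z_*)+\kappa t$ is constant, whence the claim.
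\end{proof}

When $p\le p_c$, \eqref{A} gives $A'\le-\kappa$. The same comparison then shows that $u$ vanishes identically for $t\ge\|z_0\|_\infty/\kappa$.

\section{Behavior of $f_\beta$ as $r\to\infty$}\label{sepr}

For every $p\in(1,2)$, the problem \eqref{ODE} is a first order system with $C^1$ nonlinearities for $f$ and $g:=-|f'|^{p-2}f'$, see \cite[Section~2]{IL13}. It has a unique maximal $C^1$ solution, with $g'(0)=\mu\beta/N>0$, and $(f,g)$ is locally Lipschitz continuous with respect to $\beta$. We set
$$
W_\beta(\xi):=e^{\mu\xi}f_\beta(e^\xi),\qquad G_\beta:=\mu W_\beta-W_\beta',\qquad Z_\beta:=W_\beta^{1/m},
$$
so that $U_\beta=|x|^{-\mu}W_\beta(s-\beta t)$. Omitting the index, we infer from \eqref{P} that, as long as $G>0$,
\begin{equation}\label{TW}
W'=\mu W-G,\qquad (G^{p-1})'=\nu G^{p-1}-G^q+\beta W' .
\end{equation}
The next result contains Theorem~\ref{th3}~(i).

\begin{proposition}\label{prop.prof}
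Let $1<p<2$, $0<\beta<\beta_*$, and $K=\kappa/\beta$. Then $W=W_\beta$ is defined on $\real$ and $0<W'<\mu W$. Moreover, as $\xi\to\infty$,
\begin{equation}\label{Zexp}
Z_\beta'(\xi)\to K,\qquad Z_\beta(\xi)=K\xi-(K+z_*)\log\xi+\ell_\beta+o(1).
\end{equation}
\end{proposition}

\begin{proof}
We first check that $0<W'<\mu W$ on $\real$ and $W(\infty)=\infty$. For $p>p_c$ this is proved in \cite[Lemma~2.1 and Proposition~3.6]{IL13}. Let $p\le p_c$, that is, $\nu\le0$. Both $G$ and $W'$ are positive near $-\infty$. Consider the first point where one of them vanishes. If $G=0$ there, then $(G^{p-1})'=\beta\mu W>0$, which is impossible. If $W'=0$ there, then $G'<0$ by \eqref{TW}, so that $W''=-G'>0$, which is impossible too. Hence $0<W'<\mu W$, and the solution is global. If $W$ were bounded, so would be $G$, and integrating \eqref{TW} would give $\int_0^\infty G^q<\infty$. Then $G=\mu W-W'$ would be integrable on $(0,\infty)$, which is false. Thus $W(\infty)=\infty$.

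Let now $p\in(1,2)$ and $Y:=W'/W\in(0,\mu)$. By \eqref{TW}, the bounded function $(\mu-Y)^{p-1}=(G/W)^{p-1}$ has a derivative larger than $cW^{2-p}-C\ge1$ at all large $\xi$ where $Y\ge\mu/2$. Therefore $Y\le\mu/2$ for large $\xi$. In terms of $Z=Z_\beta$ and $P:=mZ'=YZ$, the system \eqref{TW} reads
\begin{equation}\label{Peq}
P'=(\mu-qY)P+\frac{Z^2(\mu-Y)^{2-p}}{p-1}\Big[(\mu-Y)^q-\frac{\nu(\mu-Y)^{p-1}}{Z}-\beta P\Big].
\end{equation}
Let $P_0:=\mu^q/\beta=mK$ and $\e>0$. For large $\xi$, \eqref{Peq} shows that $P'\le-1$ where $P\ge P_0+\e$ and, since $Y=P/Z$, that $P'\ge1$ where $P\le P_0-\e$. Hence $P\to P_0$ and $Z'\to K$.

Next define $Q$ by
$$
P=P_0\Big(1-\frac{K+z_*}{Z}\Big)+\frac{Q}{Z^2}.
$$
Since $\beta P_0(K+z_*)=q\mu^{q-1}P_0+\nu\mu^{p-1}$, the bracket in \eqref{Peq} equals
$$
\mu^q-\frac{q\mu^{q-1}P+\nu\mu^{p-1}}{Z}-\beta P+O(Z^{-2})=\frac{-(\beta+o(1))Q+O(1)}{Z^2}.
$$
It follows that $Q'=Z^2\big[-(c+o(1))Q+O(1)\big]$ with $c=\beta\mu^{2-p}/(p-1)$, so that $Q$ is bounded as $\xi\to\infty$. Consequently, $\big(Z+(K+z_*)\log Z\big)'=K+O(\xi^{-2})$, and \eqref{Zexp} follows by integration.
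\end{proof}

In the remainder of this section, and in Sections~\ref{seco} and~\ref{seth}, we assume that $p>p_c$. We write $f_*$, $W_*$, and $G_*$ when $\beta=\beta_*$. By \cite[Lemma~2.1, Corollary~3.7, and Lemma~4.8]{IL13},
\begin{equation}\label{Wstar}
0<W_*'<\mu W_*,\qquad W_*(\infty)=w^*,\qquad W_*'(\infty)=0,
\end{equation}
and, by \cite[Proposition~3.2]{IL13},
\begin{equation}\label{mono}
\partial_\beta W_\beta<0\quad\mbox{for }\beta\in(0,\beta_*).
\end{equation}
Since $\mu w^*=\nu^m$, the linearization of $\cp$ at the constant $w^*$, written in the variable $\xi=s-\beta_*t$, is $\partial_t+\Pi(\partial_\xi)$, with $\Pi$ given by \eqref{Pi}. For $\beta=\beta_*$, the corresponding equilibrium of \eqref{TW} is therefore a saddle whose eigenvalues are the roots of $\Pi$. By \eqref{Wstar} and the stable manifold theorem, there is $\gamma_0>0$ such that
\begin{equation}\label{saddle}
|W_*-w^*|+|W_*'|+|W_*''|\le Ce^{-\gamma_0\xi},\qquad\xi\ge0 .
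\end{equation}
We also need to know how long $W_\beta$ stays near the saddle when $\beta$ is close to $\beta_*$.

\begin{lemma}\label{lem.near}
There is $\delta_0\in(0,\beta_*)$ such that $W_{\beta_*-\e}(\xi)\le2w^*$ whenever $0<\e\le\delta_0$ and $\e e^{\lambda\xi}\le\delta_0$.
\end{lemma}

\begin{proof}
By monotonicity we may assume that $\xi\ge0$. Let $D$ be the difference of the vectors $(W,G^{p-1})$ associated with $\beta_*-\e$ and $\beta_*$. We measure it in a Euclidean norm for which the eigenvectors at the saddle are orthonormal. Then $|D(0)|\le C\e$ and, by \eqref{TW} and \eqref{saddle}, there is $\delta_1>0$ such that
$$
|D|'\le\big(\lambda+Ce^{-\gamma_0\xi}+C|D|\big)|D|+C\e
$$
as long as $|D|\le\delta_1$. As long as $\int_0^\xi|D|\le1$ also holds, Gronwall's lemma gives $|D(\xi)|\le C_1\e e^{\lambda\xi}$, with $C_1$ independent of $\e$. If $\delta_0$ is small, this bound keeps both conditions strict while $\e e^{\lambda\xi}\le\delta_0$. In that range we thus have $W_{\beta_*-\e}\le w^*+C\delta_0\le2w^*$.
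\end{proof}

\section{Convergence to $U_{\beta_*}$}\label{seco}

We set $V_\sigma(t,x):=U_{\beta_*}(t-\sigma,x)$ and
$$
a(r):=\beta_*\Big(\mu+\frac{rf_*'(r)}{f_*(r)}\Big),\qquad b(r):=\frac{|f_*'(r)|^q}{f_*(r)} .
$$
Equivalently, $a=\beta_*W_*'/W_*$ and $b=G_*^q/W_*$ at $\xi=\log r$. These functions are continuous on $[0,\infty)$, and \eqref{Wstar} gives
\begin{equation}\label{ab}
0<a\le\mu\beta_*,\qquad a(\infty)=0,\qquad b(\infty)=\mu/\nu,\qquad\inf(a+b)>0 .
\end{equation}
With $a$ and $b$ evaluated at $r=|x|/\rho$, where $\rho:=e^{\beta_*(t-\sigma)}$, we have
\begin{equation}\label{Vid}
\partial_\sigma V_\sigma=-\partial_tV_\sigma=aV_\sigma,\qquad|\nabla V_\sigma|^q=bV_\sigma,\qquad\Delta_pV_\sigma=(b-a)V_\sigma .
\end{equation}
In particular, $V_\sigma$ increases with $\sigma$. Moreover,
\begin{equation}\label{Vsize}
c(\rho+|x|)^{-\mu}\le V_\sigma(t,x)\le C(\rho+|x|)^{-\mu},\qquad|\nabla\log V_\sigma(t,x)|\le C/\rho .
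\end{equation}
Finally, the transformation
$$
u^{[T]}(t,x):=e^{\mu\beta_*T}u(t+T,e^{\beta_*T}x),\qquad T\ge0,
$$
maps solutions to solutions and leaves each $V_\sigma$ unchanged.

\subsection{Subsolutions and supersolutions}

We first show that an error in amplitude decays exponentially, at the cost of a proportional shift in time.

\begin{lemma}\label{lem.FM}
For each $L>0$ there are $\gamma_L>0$ and $M_L\ge1$ with the following property. Let $\sigma\in\real$, $t_1\ge0$, $|\e|\le L$, and $\e_t:=\e e^{-\gamma_L(t-t_1)}$. Then
$$
\Theta(t,x):=e^{\e_t}V_{\sigma+M_L(\e-\e_t)}(t,x),\qquad t\ge t_1,
$$
is a supersolution if $\e\ge0$ and a subsolution if $\e\le0$. Consequently, if $u$ is a solution, $0\le\e\le L$, and $t\ge t_1$, then
\begin{equation}\label{trap}
\begin{split}
u(t_1)\ge e^{-\e}V_\sigma(t_1)&\ \Longrightarrow\ u(t)\ge e^{-\e_t}V_{\sigma-M_L\e}(t),\\
u(t_1)\le e^{\e}V_\sigma(t_1)&\ \Longrightarrow\ u(t)\le e^{\e_t}V_{\sigma+M_L\e}(t).
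\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\e\ne0$. By \eqref{Vid},
$$
\frac{\cl\Theta}{\e_t\Theta}=-\gamma_L+\Big(M_L\gamma_L-\frac{1-e^{(p-2)\e_t}}{\e_t}\Big)a+\frac{e^{(q-1)\e_t}-e^{(p-2)\e_t}}{\e_t}\,b .
$$
Since $q-1>p-2$, the last fraction is bounded from below by some $c\in(0,1]$ for $0<|\e_t|\le L$. We take $\gamma_L:=c\inf(a+b)$, and then $M_L$ so large that the coefficient of $a$ is at least $1$. The right-hand side is then nonnegative, and \eqref{trap} follows from Lemma~\ref{lem.comp}.
\end{proof}

\subsection{Expansion of positivity}

The next lemma replaces the Harnack inequality. The gradients are allowed to vanish in $B_R$.

\begin{lemma}\label{lem.pos}
Given positive numbers $R$, $L$, and $\vartheta$, there is $c>0$ with the following property. Let $v_1\ge v_2$ be a supersolution and a subsolution, respectively, continuous on $[0,2]\times\real^N$. Assume that $|\nabla v_1|+|\nabla v_2|$ is at most $L$ everywhere and at least $1/L$ for $R\le|x|\le3R$. If $v_1-v_2\ge\delta>0$ on a subset of $(0,1)\times B_R$ of measure at least $\vartheta$, then $v_1-v_2\ge c\delta$ on $\{2\}\times B_R$.
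\end{lemma}

\begin{proof}
Let $z:=v_1-v_2$. Consider $\Gamma\in C^2([0,\infty))$ with $\Gamma'<0<\Gamma''$, and a Lipschitz continuous function $\eta\ge0$ which equals $1$ in $B_R$ and vanishes outside $B_{3R}$. We multiply the inequality $\partial_tz-\operatorname{div}F+E\ge0$ by $\eta^2\Gamma'(z)$ and use \eqref{struct} to find
$$
\frac{d}{dt}\int\eta^2\Gamma(z)+c\int\omega\eta^2\Gamma''(z)|\nabla z|^2\le C\int|\Gamma'(z)||\nabla z|\big(\omega\eta|\nabla\eta|+\omega^{1/2}\eta^2\big).
$$
Since $\omega\ge c$ everywhere and $\omega\le C$ where $\nabla\eta\neq0$, Young's inequality gives
\begin{equation}\label{energy}
\frac{d}{dt}\int\eta^2\Gamma(z)+c\int\eta^2\Gamma''(z)|\nabla z|^2\le C\int\frac{\Gamma'(z)^2}{\Gamma''(z)}\big(\eta^2+|\nabla\eta|^2\big).
\end{equation}
For $\e>0$, set $\psi(z):=\log(1+\delta/(z+\e))$ and $h:=\psi(z)>0$. Then $\psi'<0$ and $\psi''\ge(\psi')^2$, while $h\le1$ where $z\ge\delta$. The constants below do not depend on $\e$ or $\delta$.

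We first take $\Gamma=\psi$ and $\eta=\min\{1,(3-|x|/R)_+\}$. Let $\bar h(t)$ be the mean of $h(t)$ with respect to $\eta^2dx$. By \eqref{energy} and the Poincar\'e inequality for weights with convex superlevel sets \cite{Mo64},
\begin{equation}\label{nash}
\bar h'+c\int\eta^2(h-\bar h)^2\le C_1 .
\end{equation}
Let $\varrho(t)$ be the measure of $\{x\in B_R:z(t,x)\ge\delta\}$. The integral in \eqref{nash} is at least $\varrho(\bar h-1)_+^2$, so that $y:=\bar h-1-C_1t$ satisfies $y'\le-c\varrho y_+^2$. Since $\int_0^1\varrho\ge\vartheta$, we get $y(1)\le1/(c\vartheta)$. Integrating \eqref{nash} from $t=1$, we conclude that $0\le\bar h\le C$ on $[1,2]$ and
\begin{equation}\label{L2}
\int_1^2\int_{B_{2R}}h^2\le C .
\end{equation}

We next take $\Gamma=\psi^n$ with $n\ge2$. Since $\Gamma''\ge n(n-1)\psi^{n-2}(\psi')^2$, \eqref{energy} yields
$$
\frac{d}{dt}\int\eta^2h^n+c\int\eta^2|\nabla h^{n/2}|^2\le C\int\big(\eta^2+|\nabla\eta|^2\big)h^n ,
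$$
with constants independent of $n$. For $j\ge0$, let $Q_j:=(3/2-2^{-j-1},2)\times B_{(1+2^{-j})R}$ and $n_j:=2(1+2/N)^j$. The usual spatial cut-off functions between $Q_{j+1}$ and $Q_j$ equal $1$ in $B_R$ and are thus allowed. The embedding of $L^\infty_tL^2_x\cap L^2_tH^1_{0,x}$ in $L^{2(1+2/N)}$ then gives
$$
\|h\|_{L^{n_{j+1}}(Q_{j+1})}\le(C4^j)^{1/n_j}\|h\|_{L^{n_j}(Q_j)} .
$$
By iteration and \eqref{L2}, $h\le C$ on $[3/2,2]\times B_R$. This means that $z+\e\ge c\delta$ there, and we let $\e\to0$.
\end{proof}

Combining the last two lemmas, we turn a local gap between $u$ and $V_\sigma$ into a global improvement of the shift $\sigma$.

\begin{lemma}\label{lem.gain}
For each $H>0$ there is $R_H\ge1$ such that, given $R\ge R_H$, $L>0$, and $\vartheta>0$, the following holds for some $c_1\in(0,1/2]$. Let $u$ be a solution with $|\nabla u|\le L$, and let $|\sigma|\le H$ and $\e,\delta\in[0,1]$. Set $\tilde\e(t):=(\e+\delta)e^{-\gamma_2(t-2)}$.

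\noindent (a) If $u(0)\ge e^{-\e}V_\sigma(0)$, and $u\ge V_\sigma+\delta$ on a subset of $(0,1)\times B_R$ of measure at least $\vartheta$, then $u(t)\ge e^{-\tilde\e(t)}V_{\sigma-2M_2\e+c_1\delta}(t)$ for $t\ge2$.

\noindent (b) If $u(0)\le e^{\e}V_\sigma(0)$, and $u\le V_\sigma-\delta$ on such a subset, then $u(t)\le e^{\tilde\e(t)}V_{\sigma+2M_2\e-c_1\delta}(t)$ for $t\ge2$.
\end{lemma}

\begin{proof}
By \eqref{ab} and \eqref{Vid}, there are $C$ and $R_H$ such that, for $|\tau|\le H+M_2+1$,
\begin{equation}\label{sens}
\partial_\tau V_\tau(2)\le C\ \mbox{ in }\real^N,\qquad\partial_\tau\log V_\tau(2)\le\frac1{2M_2}\ \mbox{ outside }B_{R_H}.
\end{equation}
To prove (a), let $\Theta$ be the subsolution of Lemma~\ref{lem.FM} with constants $\gamma_2$, $M_2$ and initial value $\Theta(0)=e^{-\e}V_\sigma(0)$. Then $\Theta\le u$ and $e^{-\e}V_{\sigma-M_2\e}\le\Theta\le V_\sigma$. Since $f_*'<0$ in $(0,\infty)$, Lemma~\ref{lem.pos} applies to $u$ and $\Theta$, uniformly in $\sigma$ and $\e$, and gives $u(2)\ge\Theta(2)+c\delta$ in $B_R$. If $c_1$ is small and $h:=2c_1\delta$, the first bound in \eqref{sens} then gives $u(2)\ge e^{-\e}V_{\sigma-M_2\e+h}(2)$ in $B_R$. Using $u\ge\Theta$ and the second bound outside $B_R$, we obtain
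$$
u(2)\ge e^{-\e-h/(2M_2)}\,V_{\sigma-M_2\e+h}(2)\quad\mbox{in }\real^N .
$$
We now apply \eqref{trap} from $t_1=2$. This lowers the shift by $M_2\e+h/2$ and gives (a). The proof of (b) is the same, with the supersolution starting from $e^\e V_\sigma(0)$ and the inequalities reversed.
\end{proof}

\subsection{Exponential convergence}

\begin{proposition}\label{prop.exp}
There are $C>0$ and $\gamma>0$, depending only on $N$ and $p$, with the following property. If the solution $u$ to \eqref{eq1}--\eqref{data} satisfies $u(t_1,x)\le2w^*|x|^{-\mu}$ in $\real^N$ for some $t_1\ge1$, then there is $\sigma\in\real$ such that
$$
\left\|\frac{u(t)}{V_\sigma(t)}-1\right\|_\infty\le Ce^{-\gamma(t-t_1)},\qquad t\ge t_1 .
$$
\end{proposition}

\begin{proof}
All constants in this proof depend only on $N$ and $p$. After a time shift and a scaling, which map the family $(V_\sigma)$ onto itself, we may assume that $t_1=0$, that $\|u(0)\|_\infty=1$, and that the bound in \eqref{grad} holds for all $t\ge0$. The maximum of $u(0)$ is attained at a point $x_0$ with $|x_0|^\mu\le2w^*$, and
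$$
(1+C_0|x-x_0|)^{-\mu}\le u(0,x)\le\min\{1,2w^*|x|^{-\mu}\}.
$$
By \eqref{Vsize}, $e^{-L}V_0(0)\le u(0)\le e^LV_0(0)$ for some $L$, and \eqref{trap} gives
\begin{equation}\label{ghp}
\exp(-Le^{-\gamma_Lt})V_{-LM_L}(t)\le u(t)\le\exp(Le^{-\gamma_Lt})V_{LM_L}(t),\qquad t\ge0 .
\end{equation}
In particular, $u^{[T]}$ is bounded uniformly in $T\ge0$, and so is $\nabla u^{[T]}$ by \eqref{grad}.

Let us say that $(\sigma^-,\sigma^+,\e)$ \emph{encloses} $u$ at time $T$ if $\sigma^-\le\sigma^+$, $0\le\e\le1$, and
$$
e^{-\e}V_{\sigma^-}(T)\le u(T)\le e^\e V_{\sigma^+}(T).
$$
We call $d:=\sigma^+-\sigma^-+8M_2\e$ the \emph{width} of this triple. By \eqref{ghp}, the triple $(-LM_L,LM_L,1)$ encloses $u$ at some time $T_0$. Let $d_0$ be its width.

Consider a triple of width $d\le d_0$ which encloses $u$ at time $T$. Comparing with \eqref{ghp} at $x=0$ gives $\sigma^-\le C$ and $\sigma^+\ge-C$, hence $|\sigma^\pm|\le H:=C+d_0$. By \eqref{ab} and \eqref{Vid}, there is a positive constant $c_2\le\min\{1,1/d_0\}$ such that
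$$
V_{\sigma^+}-V_{\sigma^-}\ge2\delta\ \mbox{ in }(0,1)\times B_1,\qquad\delta:=c_2(\sigma^+-\sigma^-).
$$
Therefore one of the inequalities $u^{[T]}\ge V_{\sigma^-}+\delta$ and $u^{[T]}\le V_{\sigma^+}-\delta$ holds on at least half of $(0,1)\times B_1$. We apply Lemma~\ref{lem.gain} to $u^{[T]}$ on the corresponding side, with $R=R_H$, and \eqref{trap} on the other side. For large $\tau$, we obtain a triple enclosing $u$ at time $T+\tau$ and satisfying $|\tilde\sigma^\pm-\sigma^\pm|\le d$ and
$$
\tilde\sigma^+-\tilde\sigma^-=(1-c_1c_2)(\sigma^+-\sigma^-)+4M_2\e,\qquad\tilde\e=(\e+\delta)e^{-\gamma_2(\tau-2)} .
$$
Since $c_1c_2\le1/2$ and $\e+\delta\le d$, its width is at most $(1-c_1c_2+8M_2e^{-\gamma_2(\tau-2)})d$. We fix $\tau$ such that the factor in front of $d$ is less than $1$ and write this factor as $e^{-\gamma\tau}$.

By induction, $u$ is enclosed at each time $T_0+n\tau$ by a triple $(\sigma_n^-,\sigma_n^+,\e_n)$ of width at most $d_0e^{-\gamma n\tau}$. The sequences $(\sigma_n^\pm)$ have a common limit $\sigma\in[-H,H]$, and $|\sigma_n^\pm-\sigma|+\e_n\le Ce^{-\gamma n\tau}$. Since $0<\partial_\sigma\log V_\sigma\le\mu\beta_*$, the claim follows from \eqref{trap} for the intermediate times and from \eqref{ghp} for $t\le T_0$.
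\end{proof}

The uniformity of the constants has the following consequence.

\begin{corollary}\label{cor.L}
Let $u$ be an eternal solution, in the sense that $u(\cdot+t_0)$ solves \eqref{eq1} with data satisfying \eqref{data} for every $t_0\in\real$. If $|x|^\mu u$ is bounded in $\real\times\real^N$, then $u=V_\sigma$ for some $\sigma\in\real$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem.A}, $u\le2w^*|x|^{-\mu}$ at all times, so that Proposition~\ref{prop.exp} applies from any $t_1\in\real$. The number $\sigma$ is determined by the behavior of $u$ as $t\to\infty$ and does not depend on $t_1$. We then let $t_1\to-\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

\begin{proof}[Proof of the existence of $\Lambda$ and of \eqref{conv}]
Call $\sigma$ \emph{admissible} if
$$
\liminf_{t\to\infty}\ \inf_{x\in\real^N}\frac{u(t,x)}{V_\sigma(t,x)}\ge1,
$$
and let $\Sigma$ be the supremum of the admissible numbers. Given $t_1\ge1$ and $x_0\in\real^N$, define $\sigma$ by $u(t_1,x_0)=V_\sigma(t_1,0)$. By \eqref{grad} and \eqref{Vsize}, we have $u(t_1,x)\ge e^{-L}V_\sigma(t_1,x-x_0)$, with $L$ depending only on $N$ and $p$. Hence, by \eqref{trap},
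\begin{equation}\label{univ}
u(t,x)\ge\exp\big(-Le^{-\gamma_L(t-t_1)}\big)V_{\sigma-LM_L}(t,x-x_0),\qquad t\ge t_1 .
\end{equation}
By the second bound in \eqref{Vsize}, the translation by $x_0$ has a vanishing relative effect as $t\to\infty$. Thus $\sigma-LM_L$ is admissible. This shows that $\Sigma>-\infty$ and that
\begin{equation}\label{supb}
\|u(t)\|_\infty\le V_{\Sigma+LM_L}(t,0),\qquad t\ge1,\quad\mbox{if }\Sigma<\infty .
\end{equation}

If $\Sigma=\infty$, then $e^{\mu\beta_*t}u(t,0)\to\infty$ and $\Lambda=\infty$. Assume now that $\Sigma<\infty$. Since $\partial_\sigma\log V_\sigma\le\mu\beta_*$, the number $\Sigma$ is admissible, that is,
\begin{equation}\label{lowb}
u^{[T]}(0)\ge e^{-\e(T)}V_\Sigma(0)\quad\mbox{with }0\le\e(T)\to0\mbox{ as }T\to\infty .
\end{equation}
By \eqref{supb} and \eqref{grad}, $u^{[T]}$ and $\nabla u^{[T]}$ are bounded uniformly in $T\ge1$. We claim that $u^{[T]}(0)\to V_\Sigma(0)$ uniformly in $\real^N$. This gives $\Lambda=e^{\mu\beta_*\Sigma}$ and \eqref{conv}.

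If the claim fails, then, by \eqref{lowb}, there are $\delta\in(0,1)$, $T_n\to\infty$, and $x_n\in\real^N$ such that
\begin{equation}\label{bump}
u^{[T_n]}(0,x_n)\ge V_\Sigma(0,x_n)+2\delta .
\end{equation}
We may assume that $(x_n)$ is bounded. Indeed, suppose that $|x_n|\to\infty$ along a subsequence. By \eqref{univ}, there is $\delta'\in(0,1)$ such that $u^{[T_n]}(t,x_n)\ge3\delta'e^{-\mu\beta_*t}$ for $t\ge0$. Choose $R'$ such that $V_\Sigma(0)\le\delta'$ on $\partial B_{R'}$, and $t_n\ge0$ such that $|x_n|=R'e^{\beta_*t_n}$. Then \eqref{bump} holds with $\delta'$, $T_n+t_n$, and $e^{-\beta_*t_n}x_n\in\partial B_{R'}$ in place of $\delta$, $T_n$, and $x_n$.

By \eqref{bump}, the gradient bound, and \eqref{time}, we have $u^{[T_n]}\ge V_\Sigma+\delta$ on a subset of $(0,1)\times B_R$ of measure at least $\vartheta$, where $R$ is large and neither $R$ nor $\vartheta$ depends on $n$. Lemma~\ref{lem.gain}~(a) and \eqref{lowb} then show that $\Sigma-2M_2\e(T_n)+c_1\delta$ is admissible. For large $n$, this contradicts the definition of $\Sigma$.
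\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}~(i)]
Choose $0<K<K_1<K_*$ such that $z_0(x)\le K\log|x|$ for large $|x|$, and $\eta>0$ such that $(1+4\eta)\beta_*<\kappa/K_1$. For large $T$, set $S:=\kappa T/K_1$ and $d_T:=e^{-(1+4\eta)\mu\beta_*T}$. Then $u_0\le(KS)^m|x|^{-\mu}$ for $|x|\le e^S$, and $u_0\le(KS)^me^{-\mu S}\le d_T$ for $|x|\ge e^S$. Let $v_T$ be the solution with data $(u_0-d_T)_+$. By Lemmas~\ref{lem.comp} and~\ref{lem.A},
$$
v_T\le u\le v_T+d_T,\qquad v_T(T,x)\le2w^*|x|^{-\mu}.
$$
Let $\sigma_T$ be the shift given by Proposition~\ref{prop.exp} for $v_T$. Like $v_T$, it is nondecreasing with respect to $T$, hence bounded from below. Consequently, with $\gamma':=\eta\min\{\gamma,\mu\beta_*\}$,
\begin{equation}\label{window}
\|u(t)-V_{\sigma_T}(t)\|_\infty\le Ce^{-\gamma'T}V_{\sigma_T}(t,0),\qquad(1+\eta)T\le t\le(1+3\eta)T .
\end{equation}
Using \eqref{window} for $T$ and $T+1$ at $t=(1+2\eta)T$ and $x=0$, we find $\sigma_{T+1}-\sigma_T\le Ce^{-\gamma'T}$. Thus $\sigma_T$ converges exponentially fast to a finite limit, and \eqref{window} with $T=t/(1+2\eta)$ completes the proof.
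\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}~(ii)]
By Lemma~\ref{lem.A}, $u(t_1)\le2w^*|x|^{-\mu}$ for some $t_1\ge1$, and Proposition~\ref{prop.exp} applies.
\end{proof}

\section{Asymptotic behavior at the threshold}\label{seth}

In this section we prove Theorem~\ref{th2}. Note that $\cz'\le K_*$, that $\cz$ is increasing for large $s$, and that $\varphi(S)=\varphi(t)+O(1)$ when $S\sim\beta_*t$. We shall use twice the following consequence of the mean value theorem: if $S\ge1$ and $0\le A_0\le C_1S$, then
\begin{equation}\label{tangent}
\big(A_0+C_1(s-S)_+\big)^m\le A_0^m+CS^\mu e^{\mu(s-S)},\qquad s\in\real,
\end{equation}
where $C$ depends only on $C_1$ and $p$.

The barriers move with the variable
$$
\zeta:=s-\beta_*t+\theta(t),\qquad\theta(t):=\theta_1+\lambda^{-1}\log I(t),
$$
where the constant $\theta_1$ will be chosen last. The derivative $\theta'=e^{-\lambda\varphi}/(\lambda I)$ does not depend on $\theta_1$. Since $(t-1)e^{-\lambda\varphi(t)}\le I(t)\le Ct$ and $\theta''=-\lambda\theta'(\varphi'+\theta')$, we have, for $t\ge2$,
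\begin{equation}\label{theta}
ct^{-1-\lambda k}\le\theta'\le\frac Ct,\qquad-\frac Ct\,\theta'\le\theta''\le0,\qquad\theta'e^{\lambda\zeta}=\frac1\lambda\,e^{\lambda(s-\beta_*t-\varphi(t)+\theta_1)} .
\end{equation}

\subsection{The upper bound}

\begin{lemma}\label{lem.up}
Under the assumption of Theorem~\ref{th2}~(i), for each $\delta>0$ there is $C$ such that, for large $t$,
$$
u(t,x)\le(w^*+\delta)|x|^{-\mu}+Ce^{-\mu(\beta_*t+\varphi(t))},\qquad x\ne0 .
$$
\end{lemma}

\begin{proof}
For large $S$, we have $z_0\le A_0+K_*(s-S)_+$ in $\real^N$ with $A_0:=\cz(S)+C$. By \eqref{tangent},
$$
u_0\le A_0^m|x|^{-\mu}+Ce^{-\mu(S-\log S)} .
$$
Moreover, $A_0+z_*\log A_0\le K_*(S-\log S-\varphi(S))+C$. Lemma~\ref{lem.A} thus applies at the time $t$ given by $\beta_*t=S-\log S-\varphi(S)+C'$, for a suitable constant $C'$ depending on $\delta$. Every large $t$ is of this form, with $S\sim\beta_*t$, and then $S-\log S=\beta_*t+\varphi(t)+O(1)$.
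\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}~(i)]
Fix $\alpha\in(0,1)$ such that $\alpha\lambda<\gamma_0$ and $\alpha(1+\lambda k)<2$. Let $\chi:\real\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $M\ge1$, define
$$
y:=\frac{\theta'(t)}{M}e^{\lambda\zeta},\qquad\phi:=\chi(\zeta)\big(y+ye^{-\alpha\lambda\zeta}-y^{1+\alpha}\big),\qquad\bar w:=W_*(\zeta)+\phi .
$$
We work in the region where $t\ge t_1$ and $y\le\delta$, and choose $\delta$, $M$, $t_1\ge2$, and $\theta_1$ in this order. By \eqref{theta}, the condition $y\le\delta$ reads
$$
s\le s_1(t):=\beta_*t+\varphi(t)-\theta_1+\lambda^{-1}\log(\lambda M\delta).
$$

We first show that $\bar u:=|x|^{-\mu}\bar w$ is a supersolution in this region. For $\zeta\le0$, we have $\bar u=V_{\theta(t)/\beta_*}$, which extends to $x=0$, and $\cp\bar w=\theta'W_*'\ge0$. For $\zeta\ge0$, $G_*$ is bounded away from zero, while $\phi$ and its first two derivatives with respect to $\zeta$ are $O(y)$. Hence $\mu\bar w-\partial_s\bar w\ge c$ there if $\delta$ is small, and $\bar u$ is radially decreasing. Taylor's formula, \eqref{saddle}, and \eqref{theta} give
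\begin{equation}\label{res}
\cp\bar w\ge\theta'W_*'+\Pi(\partial_\zeta)\phi-Cy\big(e^{-\gamma_0\zeta}+y+t^{-1}\big),\qquad\zeta\ge0,
\end{equation}
with $C$ independent of $M$, $\theta_1$, and the small number $\delta$. Since $\Pi(\lambda-\alpha\lambda)>0=\Pi(\lambda)>\Pi(\lambda+\alpha\lambda)$, there is $c_3>0$ such that
$$
\Pi(\partial_\zeta)\phi\ge2c_3\,y\big(e^{-\alpha\lambda\zeta}+y^\alpha\big),\qquad\zeta\ge1 .
$$
We fix $\zeta_0\ge1$ and $\delta$, with $\delta^\alpha\le1/2$, such that $C(e^{-\gamma_0\zeta}+y)\le c_3(e^{-\alpha\lambda\zeta}+y^\alpha)$ for $\zeta\ge\zeta_0$ and $y\le\delta$. For $0\le\zeta\le\zeta_0$, \eqref{res} gives $\cp\bar w\ge\theta'(W_*'-C/M)$, and we fix $M$ so that this is nonnegative. For $\zeta\ge\zeta_0$, we use $e^{-\alpha\lambda\zeta}+y^\alpha\ge(\theta'/M)^{\alpha/2}$ to obtain
$$
\cp\bar w\ge y\big(c_3(\theta'/M)^{\alpha/2}-Ct^{-1}\big).
$$
This is nonnegative for $t\ge t_1$ if $t_1$ is large, by \eqref{theta} and the choice of $\alpha$.

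We next compare $u$ and $\bar u$ on the parabolic boundary. At $s=s_1(t)$, the value $\zeta=\lambda^{-1}\log(M\delta/\theta')$ is independent of $\theta_1$ and tends to infinity with $t$. Increasing $t_1$, we thus have $\bar w\ge W_*+\delta/2\ge w^*+\delta/4$ there, while Lemma~\ref{lem.up} gives $|x|^\mu u\le w^*+\delta/8+Ce^{-\mu\theta_1}$. At $t=t_1$, we have $\bar u\ge w^*e^{-\mu s_1(t_1)}$, which tends to infinity with $\theta_1$. For large $\theta_1$, Lemma~\ref{lem.comp} therefore yields
$$
u(t,x)\le\bar u(t,0)=e^{\mu\theta_1}I(t)^{\mu/\lambda}e^{-\mu\beta_*t},\qquad t\ge t_1,\ s\le s_1(t).
$$
For $s\ge s_1(t)$, Lemma~\ref{lem.up} gives $u\le Ce^{-\mu\beta_*t}$. Since $I\ge1$ and $u$ is bounded, the proof is complete.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem.low}
Under the assumption of Theorem~\ref{th2}~(ii), there is $C_2$ such that, for large $t$, $|x|^\mu u(t,x)\ge2w^*$ on the sphere $s=\beta_*t+\varphi(t)+C_2$.
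\end{lemma}

\begin{proof}
Fix $\beta\in(0,\beta_*)$ and $K:=\kappa/\beta>K_*$. By Proposition~\ref{prop.prof}, $Z_\beta'$ is bounded on $\real$ and $Z_\beta'\ge K_*$ on some interval $[\xi_1,\infty)$. Choose $C_1$ and $R$ such that $z_0\ge\cz(s)-C_1\ge Z_\beta(\xi_1)$ for $|x|\ge R$. For large $S$, set $A_0:=\cz(S)-C_1$ and $S':=S-\log S$, and define $s_0$ by $Z_\beta(S-s_0)=A_0$. By \eqref{Zexp},
\begin{equation}\label{s0}
K(S'-s_0)=K_*(S'-\varphi(S))+O(1).
\end{equation}
In particular, $s_0\to\infty$ as $S\to\infty$.

Let $|x|\ge R$. If $s\le s_0+\xi_1$, then $Z_\beta(s-s_0)\le Z_\beta(\xi_1)\le z_0$. If $s_0+\xi_1\le s\le S$, then
$$
Z_\beta(s-s_0)\le A_0-K_*(S-s)\le\cz(s)-C_1\le z_0 .
$$
If $s\ge S$, then $Z_\beta(s-s_0)\le A_0+C(s-S)$ and $A_0\le z_0$. Owing to \eqref{tangent}, there is thus $C_3$ independent of $S$ such that the weak solution
$$
v(t,x):=|x|^{-\mu}W_\beta(s-s_0-\beta t)-C_3e^{-\mu S'}
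$$
satisfies $v(0)\le u_0$ outside $B_R$. Since $v\le e^{-\mu s_0}$, Lemma~\ref{lem.hole}~(b) gives $v\le u$ for $t\ge t_1$ and all large $S$.

Given $C_2$ and a large $t$, we choose $S$ such that $S'=\beta_*t+\varphi(t)+C_2$. On the sphere $s=S'$ we then have $|x|^\mu u\ge W_\beta(S'-s_0-\beta t)-C_3$. By \eqref{s0} and $K\beta=K_*\beta_*$, we have $K(S'-s_0-\beta t)\ge K_*C_2-C$ for large $t$, with $C$ independent of $C_2$. As $W_\beta(\infty)=\infty$, it suffices to take $C_2$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}~(ii)]
Let $t_2\ge2$ be such that Lemma~\ref{lem.low} applies and $\theta'\le\delta_0$ for $t\ge t_2$. We use a wave with variable speed,
$$
\beta(t):=\beta_*-\theta'(t),\qquad\underline u(t,x):=|x|^{-\mu}W_{\beta(t)}(\zeta).
$$
Since $\partial_t\zeta=-\beta(t)$, we have $|x|^\mu\cl\underline u=-\theta''\partial_\beta W_\beta\le0$ by \eqref{mono} and \eqref{theta}. Also,
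$$
\underline u(t,x)\le\underline u(t,0)=e^{\mu\theta_1}I(t)^{\mu/\lambda}e^{-\mu\beta_*t}.
$$
We compare $\underline u$ and $u$ for $t\ge t_2$ and $s\le\beta_*t+\varphi(t)+C_2$, taking $-\theta_1$ large. On the lateral boundary, $\theta'e^{\lambda\zeta}=\lambda^{-1}e^{\lambda(C_2+\theta_1)}\le\delta_0$, so that $\underline u\le2w^*|x|^{-\mu}\le u$ by Lemmas~\ref{lem.near} and~\ref{lem.low}. At $t=t_2$, the region is a ball independent of $\theta_1$, on which $u(t_2)$ has a positive minimum, so that $\underline u\le u$ there too. Lemma~\ref{lem.comp} gives $u(t,0)\ge\underline u(t,0)$ for $t\ge t_2$, and the positivity of $u$ takes care of $1\le t\le t_2$.
\end{proof}

\section{Convergence to $U_\beta$ for $\beta<\beta_*$}\label{sesl}

We return to the whole range $1<p<2$ and complete the proof of Theorem~\ref{th3}.

\begin{proof}[Proof of Theorem~\ref{th3}~(ii)]
Let $0<\beta<\min\{\kappa/K,\beta_*\}$. By \eqref{Zexp}, $u_0\le U_\beta(0)$ outside a ball. Since $W_\beta$ increases to infinity, we have $u_0\le U_\beta(-\tau)$ in $\real^N$ for large $\tau$, whence $\|u(t)\|_\infty\le Ce^{-\mu\beta t}$. If $\kappa/K\ge\beta_*$, the matching lower bound is given by Theorem~\ref{th1}. Otherwise, let $\kappa/K<\beta<\beta_*$. Then $U_\beta(0)\le u_0$ outside a ball, and Lemma~\ref{lem.hole}~(b), applied to $U_\beta(\cdot+\tau)$ with $\tau$ large, gives $\|u(t)\|_\infty\ge ce^{-\mu\beta t}$ for large $t$. In both bounds, $\beta$ can be taken arbitrarily close to $\min\{\kappa/K,\beta_*\}$.
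\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}~(iii)]
Set $W:=W_\beta$, $w:=|x|^\mu u$, and $\xi:=s-\beta(t-\sigma)$. By \eqref{Zexp} and the choice of $\sigma$, for each $\e\in(0,1]$ we have
\begin{equation}\label{init}
W(\xi-\e)\le w\le W(\xi+\e)\quad\mbox{for }t=0\mbox{ and large }|x| .
\end{equation}
Arguing as in the previous proof, we find $H\ge1$, $R$, and $t_1$ such that
\begin{equation}\label{rough}
W(\xi-H)\le w\le W(\xi+H)\quad\mbox{whenever }t\ge t_1\mbox{ or }|x|\ge R .
\end{equation}

Fix $\e\in(0,1]$. We first improve \eqref{rough} for large $\xi$. Given a large $\xi_0$, define for $\xi\ge\xi_0$
$$
\psi:=\big(W(\xi_0+H)-W(\xi_0-H)\big)e^{\xi_0-\xi},\qquad w^\pm:=W(\xi\pm\e)\pm\psi .
$$
Then $\mu w^\pm-\partial_sw^\pm=G\pm m\psi$, where $G:=G_\beta(\xi\pm\e)$. Since $W'/W\to0$, we have $m\psi\le G/2$ if $\xi_0$ is large. Moreover, $W'=O(W^q)$ by \eqref{Zexp}, so that $G^{p-2}G'=O(G^q)$ by \eqref{TW}. The mean value theorem now gives
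$$
\cp w^\pm=\pm\beta\psi+\psi\,O\big(G^{p-3}|G'|+G^{p-2}+G^{q-1}\big)=\pm\big(\beta+O(G^{q-1})\big)\psi .
$$
Since $G\to\infty$, it follows that $\pm\cp w^\pm\ge0$ if $\xi_0$ is large. By \eqref{init} and \eqref{rough}, $w^-\le w\le w^+$ on the parabolic boundary of $\{t>0,\ \xi>\xi_0\}$, hence in this whole set. Since $W'\to\infty$ and $\psi\to0$, there is $\xi_1\ge\xi_0$ such that
\begin{equation}\label{far}
W(\xi-2\e)\le w\le W(\xi+2\e),\qquad t\ge0,\ \xi\ge\xi_1 .
\end{equation}

We next carry this information to $\xi\le\xi_1$ with slightly faster and slightly slower waves. For $\xi\le\xi_1+H+3$, the ratios $W(\xi+\e)/W(\xi)$ and $W(\xi)/W(\xi-\e)$ exceed a constant larger than $1$, because $W'/W$ is positive and tends to $\mu$ at $-\infty$. By the continuous dependence of $f_\beta$ on $\beta$, there is thus $\eta>0$ such that $\beta\pm\eta\in(0,\beta_*)$ and
$$
W(\xi-\e)\le W_{\beta\pm\eta}(\xi)\le W(\xi+\e),\qquad\xi\le\xi_1+H+3 .
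$$
For $T\ge t_1+H/\eta$, the functions
$$
v^\pm:=|x|^{-\mu}W_{\beta\pm\eta}\big(\xi\pm3\e\pm\eta(T-t)\big)
$$
are time shifts of $U_{\beta\pm\eta}$. We compare them with $u$ for $T-H/\eta\le t\le T$ and $\xi\le\xi_1$. The inequalities $v^-\le u\le v^+$ hold at $t=T-H/\eta$ by \eqref{rough} and at $\xi=\xi_1$ by \eqref{far}. By Lemma~\ref{lem.comp}, they hold at $t=T$. Together with \eqref{far}, this gives
$$
W(\xi-4\e)\le w\le W(\xi+4\e)\quad\mbox{in }\real^N\mbox{ for all large }t .
$$
Since $0<W'<\mu W$, we conclude that $e^{-4\mu\e}\le u(t)/U_\beta(t-\sigma)\le e^{4\mu\e}$ for large $t$. As $\e$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
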